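\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Fb{{\overline{\mathbb F}_p}}
\newcommand\Qab{{\mathbb Q}^{\mathrm{ab}}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\Jac{{\mathrm{Jac}}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\ord{{\mathrm{ord}}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isogeny factors of Fermat Jacobians]{Isogeny factors of Fermat Jacobians\\ in positive characteristic}
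\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, a supersingular elliptic curve occurs with unbounded multiplicity in the Jacobians of Fermat curves. Ulmer~(2007) proved that an abelian variety of positive $p$-rank occurs with bounded multiplicity, and he left open the case of non-supersingular abelian varieties of $p$-rank zero.

We settle this case. A simple abelian variety over $\Fb$ has unbounded multiplicity if and only if its Frobenius eigenvalues are Gauss sums, and only finitely many isogeny classes of each dimension occur at all. We also find the maximal order of growth of the multiplicity of every Frobenius eigenvalue of Fermat hypersurfaces of any fixed dimension. Finally, we show that every Weil number lying in a cyclotomic field is such an eigenvalue, up to extension of the ground field and a change of weight.
\end{abstract}

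\maketitle

\section{Introduction}\label{sec:intro}
Fix a prime $p$ and a valuation $v$ of $\overline{\Q}$ with $v(p)=1$. We identify its residue field with $\Fb$ and write $\omega$ for the Teichm\"uller character. Let $T$ be the group of elements of $\Q/\Z$ of order prime to $p$. For $0\ne x\in T$ and a power $q$ of $p$ with $(q-1)x=0$, the {\it Gauss sum} attached to $x$ is
\[
G_q(x)=-\sum_{z\in \F_q^\ast}\omega(z)^{-(q-1)x}\,\zeta_p^{\Tr_{q/p}(z)}.
\]
It is an algebraic integer all of whose conjugates have absolute value $q^{1/2}$. By Honda--Tate theory~\cite{Tate}, it determines a simple abelian variety $A_x$ over $\Fb$ up to isogeny, which does not depend on $q$. We say that a simple abelian variety is of {\it Gauss type} if it is isogenous to some $A_x$. By Davenport and Hasse~\cite{DH}, these are the simple factors of the Jacobians of the Artin--Schreier curves $y^p-y=z^m$ with $p\nmid m$.

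Throughout, $d$ denotes a positive integer prime to $p$. Let $X_d^n$ be the Fermat hypersurface $z_0^d+\cdots+z_{n+1}^d=0$ of dimension $n\ge 1$ over $\Fb$, and let $J_d$ be the Jacobian of the curve $X_d^1$. For a simple abelian variety $A$ over $\Fb$, let $\mu_d(A)$ be the multiplicity of $A$ as an isogeny factor of $J_d$.

In characteristic zero, the simple factors of Fermat Jacobians were studied by Koblitz and Rohrlich~\cite{KR} and by Aoki~\cite{A91}. There, only finitely many factors of a given dimension occur, each with bounded multiplicity. Less is known in characteristic $p$; see \cite{SK,Yui}, and \cite{Gon} for prime $d$. The following classical result shows that multiplicities can be unbounded.

\begin{theorem}[\cite{TS,SK}]\label{thm:ss}
If $d$ divides $p^k+1$ for some $k$, then $J_d$ is isogenous to a power of a supersingular elliptic curve.
\end{theorem}

In the opposite direction, Ulmer proved the following theorem and used it to construct abelian varieties of bounded rank in towers of function fields.

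\begin{theorem}[{\cite[Theorem~3.3]{Ulmer}}]\label{thm:ulmer}
For each $g$, only finitely many isogeny classes of simple abelian varieties of dimension at most $g$ and of positive $p$-rank occur in the Jacobians $J_d$. For such a variety $A$, the multiplicity $\mu_d(A)$ is bounded in terms of $g$.
\end{theorem}

These theorems say nothing about abelian varieties that have $p$-rank zero but are not supersingular. Ulmer~\cite[Remarks~3.4\,(3)]{Ulmer} pointed out that it was unclear what to expect for them. Our first theorem gives the answer.

\begin{theorem}\label{thm:main}
Let $A$ be a simple abelian variety of dimension $g$ over $\Fb$ which is not supersingular, and let $\epsilon>0$.
\begin{itemize}
\item[(1)] If $A$ is not of Gauss type, then $\mu_d(A)\ll_\epsilon g^{24+\epsilon}$ for all $d$.
\item[(2)] If $A$ is of Gauss type, then the number $N(A)$ of nonzero $x\in T$ such that $A_x$ is isogenous to $A$ is finite, and
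\[
\limsup_{d\to\infty}\frac{\mu_d(A)}{d}=\frac{3N(A)}{2g}.
\]
\end{itemize}
Furthermore, the simple factors of dimension at most $g$ of all the $J_d$ form $O_\epsilon(g^{24+\epsilon})$ isogeny classes. The implied constants are independent of $p$.
\end{theorem}

Varieties of Gauss type have $p$-rank zero, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:ulmer}. For every $p$, each of the cases (1) and (2) occurs for infinitely many factors of $p$-rank zero; see Proposition~\ref{prop:both}. As an application, we replace the hypothesis on the $p$-rank in Ulmer's theorem on quadratic twists by a necessary and sufficient condition when $p$ is odd; see Corollary~\ref{cor:twist}.

Thus the multiplicity of a simple factor has maximal order $d^2$ or $d$, or is bounded. Our second theorem extends this trichotomy to all dimensions. A {\it $q$-Weil number of weight $w\in\Z$} is an algebraic number $\pi$, integral over $\Z[1/p]$, all of whose conjugates have absolute value $q^{w/2}$. We put a $p^a$-Weil number $\pi$ of weight $w$ and a $p^b$-Weil number $\pi'$ of weight $w'$ in the same {\it class} if
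\[
(\pi^2/p^{aw})^{bk}=({\pi'}^2/p^{bw'})^{ak}\quad\mbox{for some $k\ge 1$}.
\]
In other words, we disregard roots of unity, extensions of the ground field and powers of $q^{1/2}$. Let $\mu_d^n(\alpha)$ be the number of Frobenius eigenvalues in the class $\alpha$, counted with multiplicity, on the primitive middle cohomology of $X_d^n$. The {\it length} $\lambda(\alpha)$ is the least $k\ge 0$ such that $\alpha$ contains a product $G_q(x_1)\cdots G_q(x_k)$, viewed as a $q$-Weil number, for some $q$. We set $\lambda(\alpha)=\infty$ if there is no such product.

\begin{theorem}\label{thm:growth}
Let $\alpha$ be a class and $n\ge 1$. If $\lambda(\alpha)\le n$, then
\[
0<\limsup_{d\to\infty}\frac{\mu_d^n(\alpha)}{d^{\,n+1-\lambda(\alpha)}}<\infty.
\]
If $\lambda(\alpha)>n$, then $\mu_d^n(\alpha)$ is bounded independently of $d$.
\end{theorem}

Our third theorem determines which classes occur. We call a class {\it abelian} if it contains an element of the maximal abelian extension $\Qab$ of $\Q$.

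\begin{theorem}\label{thm:abelian}
For a class $\alpha$, the following are equivalent.
\begin{itemize}
\item[(1)] $\alpha$ is abelian.
\item[(2)] $\lambda(\alpha)$ is finite.
\item[(3)] $\mu_d^n(\alpha)>0$ for some $n$ and $d$.
\end{itemize}
\end{theorem}

It is classical that some {\it power} of an abelian class has finite length. This amounts to the finiteness of the index of the minus part of the Stickelberger ideal, which Iwasawa~\cite{Iw} and Sinnott~\cite{Sin} expressed in terms of the relative class number. The point of Theorem~\ref{thm:abelian} is that no power is needed. For instance, every elliptic curve over $\Fb$ contributes to the cohomology of a Fermat hypersurface; see Corollary~\ref{cor:elliptic}.

Our method is to expand the valuations given by Stickelberger's theorem in Dirichlet characters, with generalized Bernoulli numbers as coefficients. This expansion was used by Aoki~\cite{A04} for pure Gauss sums and by Momihara~\cite{Mom} for Gauss sums with a power in a quadratic field. The observation that the valuations are nearly constant for characters of large order, when the degree is bounded, is due to Ulmer~\cite[Theorem~2.4]{Ulmer}. In Section~\ref{sec:finite}, we keep track of their denominators as well. This turns an approximate relation into an exact one and lets us remove the characters of small order one at a time. Theorems~\ref{thm:main} and \ref{thm:growth} are proved in Section~\ref{sec:char}, and Theorem~\ref{thm:abelian} in Section~\ref{sec:nece}.

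\section{Preliminaries}\label{sec:pre}
Let $T_d$ be the subgroup of order $d$ of $T$, and let $\Gamma=\prod_{\ell\ne p}\Z_\ell^\times$, which acts on $T$ by multiplication. We write $\ord_m(a)$ for the order of $a$ in $(\Z/m\Z)^\times$. Let $V$ be the $\Q$-vector space of locally constant functions $u\colon\Gamma\to\Q$ such that
\[
u(pt)=u(t),\qquad u(-t)=-u(t).
\]
For $u\in V$, let $i(u)$ be the index in $\Gamma$ of the stabilizer of $u$ under translation, and let $\delta(u)$ be the least positive integer such that $\delta(u)u$ has integer values. Define the {\it size} of $u$ by $H(u)=i(u)\delta(u)$. Intersecting stabilizers and multiplying denominators gives
\begin{equation}\label{eq:submult}
H(u\pm u')\le H(u)H(u').
\end{equation}

Let $\alpha$ be an abelian class, represented by a $q$-Weil number $\pi\in\Qab$ of weight $w$. For $t\in\widehat{\Z}^\times$, let $\sigma_t\in\Gal(\Qab/\Q)$ raise roots of unity to the power $t$, and put
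\[
u_\alpha(t)=\frac{v(\sigma_t\pi)}{v(q)}-\frac{w}{2}.
\]
This depends only on $\alpha$. It is invariant under the decomposition group at $p$, which is topologically generated by $\Z_p^\times$ and the element $p\in\Gamma$. It is odd because $\pi\overline{\pi}=q^w$. Hence we may regard $u_\alpha$ as an element of $V$, and we call it the {\it slope function} of $\alpha$. Products of $q$-Weil numbers correspond to sums of slope functions, and Galois conjugation corresponds to translation.

\begin{lemma}\label{lem:inj}
An abelian class is determined by its slope function.
\end{lemma}
\begin{proof}
Let $\pi,\pi'\in\Qab$ be $q$-Weil numbers of weights $w,w'$ with the same slope function; we may use the same $q$ after taking powers. Then $(\pi^2/q^w)/({\pi'}^2/q^{w'})$ is a unit at every prime above $p$. It is a unit at all other primes since $\pi\overline{\pi}$ and $\pi'\overline{\pi'}$ are powers of $q$, and all its conjugates have absolute value $1$. By Kronecker's theorem, it is a root of unity.
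\end{proof}

For $y\in\Q/\Z$, let $B(y)$ be the fractional part of $y$ minus $1/2$ if $y\ne0$, and let $B(0)=0$. For $x\in T$ of order $m$, define $s_x\in V$ by
\[
s_x(t)=\frac1f\sum_{j=0}^{f-1}B(tp^jx),\qquad f=\ord_m(p).
\]
The value is unchanged if $f$ is replaced by a multiple. We will use the following properties.
\begin{itemize}
\item[(i)] $s_{ax}(t)=s_x(at)$ for $a\in\Gamma$. In particular, $s_{px}=s_x$ and $s_{-x}=-s_x$.
\item[(ii)] $s_x=0$ if $-1$ is a power of $p$ modulo $m$.
\item[(iii)] $\sum_{Ny=x}s_y=s_x$ for every positive integer $N$ prime to $p$.
\item[(iv)] $H(s_x)\le 2m^2$.
\end{itemize}
Here (ii) follows from (i), and (iii) from the distribution relation $\sum_{Ny=x}B(y)=B(x)$. For (iv), note that $i(s_x)\le\phi(m)/f$ and that $\delta(s_x)$ divides $2mf$, where $\phi$ is Euler's function.

Since $\sigma_tG_q(x)$ equals $G_q(tx)$ up to a root of unity, Stickelberger's theorem takes the following form.

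\begin{theorem}[{\cite[Section~6.2]{Wash}}]\label{thm:stick}
The slope function of the class of $G_q(x)$ is $s_x$.
\end{theorem}

Let $S_d^n$ be the set of $(x_1,\ldots,x_{n+2})\in(T_d\setminus\{0\})^{n+2}$ with $x_1+\cdots+x_{n+2}=0$.

\begin{theorem}[\cite{Weil}]\label{thm:weil}
Let $q\equiv1\pmod d$. Up to sign, the eigenvalues of the $q$-th power Frobenius on the primitive middle cohomology of $X_d^n$ are the numbers $q^{-1}G_q(x_1)\cdots G_q(x_{n+2})$, one for each element of $S_d^n$.
\end{theorem}

Consequently $\mu_d^n(\alpha)=0$ unless $\alpha$ is abelian, and in that case
\begin{equation}\label{eq:count}
\mu_d^n(\alpha)=\#\{(x_1,\ldots,x_{n+2})\in S_d^n\mid s_{x_1}+\cdots+s_{x_{n+2}}=u_\alpha\}.
\end{equation}
Moreover, $\lambda(\alpha)$ is the least number of functions $s_x$ whose sum is $u_\alpha$.

\begin{lemma}\label{lem:HT}
Let $A$ be a simple abelian variety of dimension $g$ over $\Fb$, and let $\alpha$ be the class of one of its Frobenius eigenvalues. If $\alpha$ is abelian, then
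\[
H(u_\alpha)\le4g\qquad\mbox{and}\qquad\mu_d(A)=\frac{i(u_\alpha)}{2g}\,\mu_d^1(\alpha).
\]
\end{lemma}
\begin{proof}
Take a model of $A$ over $\F_q$ with a Frobenius eigenvalue $\pi\in\alpha$. After enlarging $q$, the field $K=\Q(\pi)$ equals $\Q(\pi^k)$ for all $k\ge1$. In particular, $K\subset\Qab$. By \cite[Th\'eor\`eme~1]{Tate}, the eigenvalues of $A$ are the conjugates of $\pi$, each with multiplicity $e=2g/[K:\Q]$, and $e\,[K_{\mathfrak p}:\Q_p]\,v_{\mathfrak p}(\pi)/v_{\mathfrak p}(q)$ is an integer for each prime $\mathfrak p$ of $K$ above $p$.

An automorphism of $\Qab$ fixes $\alpha$ if and only if it fixes a power of $\pi$, that is, if and only if it is trivial on $K$. By Lemma~\ref{lem:inj}, we get $i(u_\alpha)=[K:\Q]$, and the decomposition group at $p$ acts trivially on $K$. Hence $K_{\mathfrak p}=\Q_p$, so $e(u_\alpha+1/2)$ has integer values. Thus $\delta(u_\alpha)\le2e$ and $H(u_\alpha)\le4g$.

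Exactly $e$ eigenvalues of $A$ lie in $\alpha$. A simple abelian variety over $\Fb$ with an eigenvalue in $\alpha$ is isogenous to $A$, again by \cite{Tate}. Therefore $\mu_d^1(\alpha)=e\mu_d(A)$.
\end{proof}

In the situation of Lemma~\ref{lem:HT}, the Newton slopes of $A$ are the values of $u_\alpha+1/2$. So $A$ is supersingular if and only if $u_\alpha=0$, and it has $p$-rank zero if and only if $|u_\alpha|<1/2$ everywhere. By (i), it is of Gauss type if and only if $u_\alpha=s_x$ for some $x\ne0$. As $|B|<1/2$, varieties of Gauss type have $p$-rank zero.

We identify the continuous complex characters of $\Gamma$ with the primitive Dirichlet characters of conductor prime to $p$. For $u\in V$, put $\widehat u(\chi)=\int_\Gamma u(t)\chi(t)\,dt$, where the Haar measure has total mass $1$. Then $u=\sum_\chi\widehat u(\chi)\overline\chi$, and only the $i(u)$ characters that are trivial on the stabilizer of $u$ contribute. Hence
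\begin{equation}\label{eq:sup}
\max_t|u(t)|\le i(u)\max_\chi|\widehat u(\chi)|.
\end{equation}
For an odd character $\chi$ of conductor $c$, let $B_{1,\chi}=c^{-1}\sum_{a=1}^{c}a\chi(a)$. We have $|B_{1,\chi}|=\sqrt c\,|L(1,\overline\chi)|/\pi$, so that $0<|B_{1,\chi}|\ll\sqrt c\log c$; see \cite[Chapter~4]{Wash}.

\begin{lemma}\label{lem:fourier}
Let $x=a/m\in T$ have order $m>1$. Then $\widehat{s_x}(\chi)=0$ unless $\chi$ is odd, $\chi(p)=1$ and the conductor of $\chi$ divides $m$. In that case,
\[
\widehat{s_x}(\chi)=\frac{\overline\chi(a)B_{1,\chi}}{\phi(m)}\prod_{\ell\mid m}(1-\chi(\ell)),
\]
where $\ell$ runs over primes. In particular, $|\widehat{s_x}(\chi)|\ll_\epsilon m^{-1/2+\epsilon}$ for all $\chi$.
\end{lemma}
\begin{proof}
The function $s_x$ is odd, is invariant under $p$, and factors through $(\Z/m\Z)^\times$. This gives the first assertion. For the remaining characters,
\[
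\widehat{s_x}(\chi)=\frac{\overline\chi(a)}{\phi(m)}\cdot\frac1m\sum_{\substack{1\le t\le m\\ \gcd(t,m)=1}}t\chi(t).
\]
The second factor equals $B_{1,\chi}\prod_{\ell\mid m}(1-\chi(\ell))$ by a standard identity; see, e.g., \cite[Lemma~3.2]{Mom}. The estimate follows from $\prod_{\ell\mid m}2\ll_\epsilon m^\epsilon$ and $\phi(m)\gg_\epsilon m^{1-\epsilon}$.
\end{proof}

\section{Finiteness of the set of factors of bounded dimension}\label{sec:finite}
We show here that in a sum of functions $s_x$ of bounded size, the terms of large order cancel exactly. None of the implied constants in this section depends on $p$.

\begin{lemma}\label{lem:small}
Let $x_1,\ldots,x_k\in T\setminus\{0\}$, and let $m$ be the smallest of their orders. If $u=s_{x_1}+\cdots+s_{x_k}$ is nonzero, then $m\ll_\epsilon(kH(u))^{2+\epsilon}$.
\end{lemma}
\begin{proof}
A nonzero value of $u$ has absolute value at least $1/\delta(u)$. By \eqref{eq:sup} and Lemma~\ref{lem:fourier}, for $0<\eta<1/2$ we have
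\[
\frac1{\delta(u)}\le\max_t|u(t)|\ll_\eta i(u)\,k\,m^{-1/2+\eta}.
\]
Thus $m^{1/2-\eta}\ll_\eta kH(u)$, and we take $\eta$ small.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $x_1,\ldots,x_r\in T\setminus\{0\}$ have orders $m_1\le\cdots\le m_r$, and put $u=s_{x_1}+\cdots+s_{x_r}$. Let $j\ge0$ be the least integer such that $u=s_{x_1}+\cdots+s_{x_j}$. Then
\[
m_k\ll_{r,\epsilon}H(u)^{2\cdot5^{k-1}+\epsilon}\qquad\mbox{for $1\le k\le j$}.
\]
\end{proposition}
\begin{proof}
Put $u_k=s_{x_k}+\cdots+s_{x_r}$, so that $u_1=u$. For $k\le j$, the minimality of $j$ gives $u_k\ne0$. By Lemma~\ref{lem:small}, $m_k\ll_{r,\eta}H(u_k)^{2+\eta}$ for any $\eta>0$. Since $u_{k+1}=u_k-s_{x_k}$, it follows from \eqref{eq:submult} and (iv) that
\[
H(u_{k+1})\le2m_k^2H(u_k)\ll_{r,\eta}H(u_k)^{5+2\eta}.
\]
By induction, $m_k\ll_{r,\eta}H(u)^{(2+\eta)(5+2\eta)^{k-1}}$ for $k\le j$. We take $\eta$ small in terms of $r$ and $\epsilon$.
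\end{proof}

We call a triple $(x_1,x_2,x_3)\in\bigcup_dS_d^1$ {\it exceptional} if $s_{x_1}+s_{x_2}+s_{x_3}$ differs from each of $0$, $s_{x_1}$, $s_{x_2}$ and $s_{x_3}$.

\begin{corollary}\label{cor:finite}
Let $g\ge1$.
\begin{itemize}
\item[(1)] There are $O_\epsilon(g^{4+\epsilon})$ elements $x\in T$ with $s_x\ne0$ and $H(s_x)\le4g$.
\item[(2)] There are $O_\epsilon(g^{24+\epsilon})$ exceptional triples with $H(s_{x_1}+s_{x_2}+s_{x_3})\le4g$.
\item[(3)] The simple factors of dimension at most $g$ of all the $J_d$ form $O_\epsilon(g^{24+\epsilon})$ isogeny classes.
\end{itemize}
\end{corollary}
\begin{proof}
The group $T$ has at most $M^2$ elements of order at most $M$. So (1) follows from Lemma~\ref{lem:small} with $k=1$.

Arrange the entries of an exceptional triple by increasing order. Then $j\ge2$ in Proposition~\ref{prop:structure}, so $m_1\ll_\epsilon g^{2+\epsilon}$ and $m_2\ll_\epsilon g^{10+\epsilon}$. As $x_3=-x_1-x_2$, we obtain (2).

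Let $A$ be a simple factor of $J_d$ of dimension at most $g$, and let $u$ be the slope function of one of its eigenvalues. Then $u=s_{x_1}+s_{x_2}+s_{x_3}$ for a triple in $S_d^1$, and $H(u)\le4g$ by Lemma~\ref{lem:HT}. Either $u=0$, or $u=s_x$ with $x$ as in (1), or the triple is as in (2). Since $u$ determines $A$ up to isogeny, (3) follows.
\end{proof}

\section{Characterization of unbounded multiplicity}\label{sec:char}
The lower bounds come from the following source of cancellation.

\begin{lemma}\label{lem:absorb}
Let $m>1$ be prime to $p$. There is a power $c>1$ of $m$ with the following property. If $y\in T$ is killed by a power of $m$ and $z$ is an integer multiple of $cy$, then $y+z=p^ky$ for some $k\ge0$. In particular, $s_{y+z}=s_y$, and $y+z$ has the same order as $y$.
\end{lemma}
\begin{proof}
Let $P>1$ be a power of $p$ with $P\equiv1\pmod{m^2}$. For each prime $\ell\mid m$, the closure of $\langle P\rangle$ in $\Z_\ell^\times$ is $1+(P-1)\Z_\ell$. These are pro-$\ell$ groups for distinct primes $\ell$, so the closure of $\langle P\rangle$ in $\prod_{\ell\mid m}\Z_\ell^\times$ is their product. Choose a power $c$ of $m$ lying in $(P-1)\Z_\ell$ for all $\ell\mid m$. Then every integer congruent to $1$ modulo $c$ is congruent to a power of $p$ modulo any given power of $m$. Now write $y+z=(1+bc)y$ with $b\in\Z$.
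\end{proof}

\subsection{The $n=1$ case}
We first treat Jacobians.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is Corollary~\ref{cor:finite}\,(3). Let $\alpha$ be the class of an eigenvalue of $A$. If $\alpha$ is not abelian, then $A$ is not of Gauss type and $\mu_d(A)=0$. So assume that $\alpha$ is abelian, and put $u=u_\alpha$. Then $u\ne0$ and $H(u)\le4g$. The set
\[
R=\{x\in T\mid s_x=u\}
\]
is finite by Corollary~\ref{cor:finite}\,(1), and it is nonempty exactly when $A$ is of Gauss type. A triple counted in \eqref{eq:count} is exceptional or has an entry in $R$. Hence
\begin{equation}\label{eq:upper}
\mu_d^1(\alpha)\le3|R|d+O_\epsilon(g^{24+\epsilon}).
\end{equation}
Since $\mu_d(A)\le\mu_d^1(\alpha)$, this proves (1).

Suppose that $R\ne\emptyset$. Let $m$ be the least common multiple of the orders of its elements, let $c$ be as in Lemma~\ref{lem:absorb}, and let $d=m^k$. As $k\to\infty$, all but $o(d)$ elements $y\in T_d$ have order divisible by $cm$. For such $y$, the group generated by $cy$ contains $T_m$, and hence contains $R$. By Lemma~\ref{lem:absorb}, for every $x\in R$ we have $(x,y,-x-y)\in S_d^1$ and
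\[
s_x+s_y+s_{-x-y}=s_x+s_y-s_y=u.
\]
Neither $y$ nor $-x-y$ lies in $R$, because their common order exceeds $m$. So the cyclic permutations of these triples are all distinct, and $\mu_d^1(\alpha)\ge(3|R|-o(1))d$ for $d=m^k$. Together with \eqref{eq:upper} and Lemma~\ref{lem:HT}, this gives
\[
\limsup_{d\to\infty}\frac{\mu_d(A)}{d}=\frac{3|R|\,i(u)}{2g}.
\]
Finally, $A_x$ is isogenous to $A$ if and only if $s_x$ is one of the $i(u)$ translates of $u$. By (i), each translate arises from exactly $|R|$ elements $x$. Hence $N(A)=|R|\,i(u)$, which proves (2).
\end{proof}

\begin{remark}
The mere unboundedness of $\mu_d(A_x)$ can also be seen from well-known curves. The Frobenius eigenvalues of $y^m=t^q-t$ are Gauss sums, each repeated $q-1$ times up to roots of unity; such curves are used, for example, by Griffon and Ulmer~\cite{GU}. The substitution $t=z^m$ shows that this curve is dominated by $X^1_{m(q-1)}$. Theorem~\ref{thm:main} shows that these curves account for every factor of unbounded multiplicity.
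\end{remark}

\begin{proposition}\label{prop:both}
For every $p$, the Jacobians $J_d$ have infinitely many non-isogenous, non-supersingular simple factors of $p$-rank zero with unbounded multiplicity, and infinitely many with bounded multiplicity.
\end{proposition}
\begin{proof}
For $k\ge3$ and $x=1/(p^k-1)$, we have $s_x(1)+1/2=1/(k(p-1))$. These slopes are distinct and less than $1/2$. So the varieties $A_x$ are not supersingular and fall into infinitely many isogeny classes. Theorem~\ref{thm:main}\,(2) applies to them.

For the second assertion, choose a prime $\ell\equiv-1\pmod{8p}$, and let $\chi$ be the Legendre symbol modulo $\ell$. Then $\ell\ne3$, $\chi$ is odd and $\chi(p)=1$. Let $b$ be the least positive nonresidue modulo $\ell$. The integers $1$, $b-1$ and $-b$ are residues and have sum zero. Hence
\[
u_k=s_{1/\ell^k}+s_{(b-1)/\ell^k}+s_{-b/\ell^k}
\]
is the slope function of an eigenvalue of a simple factor $A^{(k)}$ of $J_{\ell^k}$. By Lemma~\ref{lem:fourier},
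\[
\widehat{u_k}(\chi)=3B_{1,\chi}/\phi(\ell^k)\ne0.
\]
The absolute value of this coefficient is invariant under translation of $u_k$. So the $A^{(k)}$ are pairwise non-isogenous and are not supersingular.

Suppose that $u_k=s_x$, with $x$ of order $m$. Lemma~\ref{lem:fourier} gives $\ell\mid m$ and $2^a/\phi(m)=3/\phi(\ell^k)$ for some $a\ge0$. Then $2^a\ell^{k-1}=3\phi(m)/(\ell-1)$ is divisible by $3$, a contradiction. Hence $A^{(k)}$ is not of Gauss type, and its multiplicity is bounded.

By Lemma~\ref{lem:absorb} with $m=\ell$, the index $i(u_k)$ is bounded independently of $k$. So $\max_t|u_k(t)|\to0$ by \eqref{eq:sup} and Lemma~\ref{lem:fourier}, and $A^{(k)}$ has $p$-rank zero for large $k$.
\end{proof}

\begin{remark}
In the following example the whole decomposition is explicit. Let $p\equiv1\pmod3$ be a primitive root modulo $49$, such as $p=61$, and let $d=3\cdot7^k$. The only odd character $\chi$ of conductor dividing $d$ with $\chi(p)=1$ is the one of conductor $3$, and it satisfies $\chi(7)=1$. By Lemma~\ref{lem:fourier}, $s_y=0$ for all $y\in T_d\setminus T_3$; this is an instance of the pure Gauss sums of Evans~\cite{Ev}. The set $S_d^1$ contains two triples with all entries in $T_3$, and $6(d-3)$ triples with exactly one entry in $T_3$. The other triples have no such entry. Therefore $J_d$ is isogenous to
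\[
E_0\times A_{1/3}^{\,d-3}\times E^{\,(d-1)(d-2)/2-3d+8}.
\]
Here $E_0=J_3$ is ordinary, $E$ is a supersingular elliptic curve, and $A_{1/3}$ is a simple threefold with slopes $1/3$ and $2/3$.
\end{remark}

Ulmer~\cite[Theorem~4.5]{Ulmer} proved the boundedness in the next statement when every simple factor of $A$ has positive $p$-rank.

\begin{corollary}\label{cor:twist}
Let $p$ be odd, let $A$ be an abelian variety over $\Fb$, and let $A'$ be its quadratic twist by $t-1$ over $\Fb(t)$. The rank of $A'(\Fb(t^{1/d}))$ is bounded for $d$ prime to $p$ if and only if $A$ has no supersingular elliptic curve as an isogeny factor.
\end{corollary}
\begin{proof}
Let $C_d$ be the smooth projective curve given by $y^2=z^d-1$. The rank in question equals that of $\Hom(\Jac(C_d),A)$; see \cite[Section~4.3]{Ulmer}. By \cite{Weil}, the eigenvalues of $C_d$ are, up to roots of unity, those attached to the triples $(1/2,x,1/2-x)$, one for each $x\in T_d\setminus\{0,1/2\}$. As $s_{1/2}=0$, their slope functions are $s_x+s_{1/2-x}$.

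The orders of $x$ and $1/2-x$ differ by a factor of at most $2$. So by Lemma~\ref{lem:small}, a fixed nonzero slope function arises from only finitely many $x\in T$. Thus each non-supersingular simple factor of $A$ has bounded multiplicity in $\Jac(C_d)$. On the other hand, for $d=p^k+1$ all the slope functions vanish by (ii), and the genus of $C_d$ tends to infinity with $k$.
\end{proof}

\subsection{The general case}
In higher dimensions, we use two entries to absorb the sum of the others and choose the remaining free entries with slope function zero.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If $\lambda(\alpha)=\infty$, then $\mu_d^n(\alpha)=0$ by Theorem~\ref{thm:weil}. So assume that $\lambda=\lambda(\alpha)$ is finite, and put $u=u_\alpha$.

Consider a tuple counted in \eqref{eq:count}. By Proposition~\ref{prop:structure}, after a permutation it has the following form: the first $j$ entries belong to a finite set depending only on $u$ and $n$, and their slope functions add up to $u$. In particular, $j\ge\lambda$. The other $n+2-j$ entries have a prescribed sum, so there are at most $d^{\max(n+1-j,0)}$ choices for them. Hence
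\[
\mu_d^n(\alpha)\ll_{\alpha,n}d^{\max(n+1-\lambda,0)}.
\]
This gives both upper bounds.

Now let $\lambda\le n$, and put $r=n+2-\lambda\ge2$. Write $u=s_{x_1}+\cdots+s_{x_\lambda}$ with $x_1,\ldots,x_\lambda\in T_{m_0}\setminus\{0\}$ for some $m_0\ge1$. Choose an odd prime $\ell$ dividing $p^2+1$. Then $-1$ is a power of $p$ modulo every $\ell^k$, so $s_y=0$ for $y\in T_{\ell^k}$ by (ii). Let $c$ be as in Lemma~\ref{lem:absorb} for $m=m_0\ell$, and let $d=cm_0\ell^k$ with $k\ge1$.

Take any generator $y_1$ of $T_d$ and any $y_3,\ldots,y_r\in T_{\ell^k}\setminus\{0\}$, and put
\[
z=x_1+\cdots+x_\lambda+y_3+\cdots+y_r,\qquad y_2=-(y_1+z).
\]
The element $z$ lies in $T_{m_0\ell^k}$, which is generated by $cy_1$. By Lemma~\ref{lem:absorb}, $y_2\ne0$ and $s_{y_2}=-s_{y_1}$. Thus $(x_1,\ldots,x_\lambda,y_1,\ldots,y_r)$ is counted in \eqref{eq:count}, and
\[
\mu_d^n(\alpha)\ge\phi(d)(\ell^k-1)^{r-2}\gg d^{\,r-1}=d^{\,n+1-\lambda},
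\]
with an implied constant independent of $k$.
\end{proof}

\section{A necessary and sufficient condition for occurrence}\label{sec:nece}
Let $L$ be the subgroup of $V$ generated by the functions $s_x$. We will show that $L$ is divisible. The idea is to choose $N$ in the distribution relation (iii) so that its terms fall into long Frobenius orbits. We need some auxiliary primes.

\begin{lemma}\label{lem:cheb}
Let $\ell$ be a prime, possibly equal to $p$, and let $m,f$ be positive integers with $\ell\nmid m$. There is a prime $N\ne p$ such that $N\equiv-1\pmod m$ and $\ell^2$ divides $\ord_N(p^f)$.
\end{lemma}
\begin{proof}
Let $\ell^a$ be the exact power of $\ell$ dividing $f$. Put $F=\Q(\zeta_m,\zeta_{\ell^{a+3}})$, and let $\theta$ be the positive real $\ell^2$-th root of $p$. The field $\Q(\theta)$ is real, while $\theta$ has non-real conjugates. So $\Q(\theta)$ is not Galois over $\Q$, and $\theta\notin F$. The field $F(\theta)$ is Galois over $\Q$.

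The automorphism of $F$ that inverts $\zeta_m$ and fixes $\zeta_{\ell^{a+3}}$ has more than one extension to $F(\theta)$. We may therefore choose an extension $\sigma$ with $\sigma\theta\ne\theta$. As $\sigma$ fixes $\zeta_{\ell^2}$, it fixes no root of $X^{\ell^2}-p$. By Chebotarev's theorem, there is a prime $N\nmid p\ell m$ whose Frobenius class contains $\sigma$. Then $N\equiv-1\pmod m$, $N\equiv1\pmod{\ell^{a+3}}$, and $p$ is not an $\ell^2$-th power modulo $N$. The last two conditions imply that $\ell^{a+2}$ divides $\ord_N(p)$, and so $\ell^2$ divides $\ord_N(p^f)$.
\end{proof}

\begin{proposition}\label{prop:span}
We have $L=V$.
\end{proposition}
\begin{proof}
The odd characters $\chi$ of $\Gamma$ with $\chi(p)=1$ form a basis of $V\otimes\C$. If such a character has conductor $m$, then $\widehat{s_{1/m}}(\chi)=B_{1,\chi}/\phi(m)\ne0$. The $\C$-span of $L$ is invariant under translation by (i), so it contains $\overline\chi$. Hence $L$ spans $V$ over $\Q$. It remains to show that $s_x\in\ell L$ for every nonzero $x\in T$ and every prime $\ell$.

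Let $x$ have order $m$, and put $f=\ord_m(p)$ and $P=p^f$. For $N$ prime to $p$, multiplication by $P$ permutes the set $Y_N=\{y\in T\mid Ny=x\}$, and $s_y$ depends only on the orbit of $y$.

{\bf Case (a): $\ell\mid m$.} Take for $N$ a power of $\ell$ with $mN>P$. Every element of $Y_N$ has order $mN$, so every orbit has $\ord_{mN}(P)>1$ elements. This number is a power of $\ell$, because $P$ lies in the kernel of $(\Z/mN\Z)^\times\to(\Z/m\Z)^\times$, which has order $N$. By (iii), $s_x=\sum_{y\in Y_N}s_y\in\ell L$.

{\bf Case (b): $\ell\nmid m$.} Take $N$ as in Lemma~\ref{lem:cheb}. Then $Y_N=-x+T_N$. The element $-x$ is fixed by $P$, and every other orbit has $\ord_N(P)$ elements. By (iii), $s_x-s_{-x}\in\ell^2L$, that is, $2s_x\in\ell^2L$. If $\ell$ is odd, then $s_x\in\ell L$ because $2$ is invertible modulo $\ell$. If $\ell=2$, then $s_x\in2L$ because $V$ is torsion-free.
\end{proof}

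\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
If $\alpha$ is abelian, then $u_\alpha\in L$ by Proposition~\ref{prop:span}. Since $-s_x=s_{-x}$, the function $u_\alpha$ is a finite sum of functions $s_x$. So (1) implies (2). Theorem~\ref{thm:growth} with $n\ge\max(\lambda(\alpha),1)$ shows that (2) implies (3), and Theorem~\ref{thm:weil} shows that (3) implies (1).
\end{proof}

\begin{corollary}\label{cor:elliptic}
Let $E$ be an elliptic curve over $\Fb$. For every sufficiently large odd $n$ and every $M$, there are $d$ and $q$ with the following property: $E$ has a model over $\F_q$ with a Frobenius eigenvalue $\pi$, and $q^{(n-1)/2}\pi$ is an eigenvalue of multiplicity at least $M$ on the middle cohomology of $X_d^n$ over $\F_q$. On the other hand, if $E$ is ordinary with CM field of discriminant $D$, and the class of $\pi$ occurs in $X_d^n$, then $n\gg_\epsilon|D|^{1/2-\epsilon}$.
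\end{corollary}
\begin{proof}
The eigenvalues of $E$ have degree at most $2$ over $\Q$, so their classes are abelian. The first assertion follows from Theorems~\ref{thm:growth} and \ref{thm:abelian}, after enlarging $q$ to remove roots of unity.

If $E$ is ordinary, the slope function is $u=\pm\chi_D/2$, where $\chi_D$ is the character of the CM field. So $|\widehat u(\chi_D)|=1/2$. By Lemma~\ref{lem:fourier}, $\widehat{s_x}(\chi_D)$ vanishes unless $|D|$ divides the order of $x$, and hence $|\widehat{s_x}(\chi_D)|\ll_\epsilon|D|^{-1/2+\epsilon}$ for all $x$. If $u$ is a sum of $n+2$ functions $s_x$, the second assertion follows.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:main} reduces the boundedness of $\mu_d(A)$ to the question of whether $A$ is of Gauss type. For a non-supersingular $A$ of dimension $g$, this is a finite check, since by Lemmas~\ref{lem:HT} and \ref{lem:small} only elements $x$ of order $O_\epsilon(g^{2+\epsilon})$ need to be tested. We made no attempt to optimize the exponent $24$.

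\begin{problem}
Find the true order of growth in $g$ of the number of isogeny classes of simple factors of dimension at most $g$ of the Jacobians $J_d$.
\end{problem}

The proof of Theorem~\ref{thm:abelian} uses auxiliary primes, and it gives no good upper bound for the length of a class. For ordinary elliptic curves, the proof of Corollary~\ref{cor:elliptic} gives the lower bound $\lambda\gg_\epsilon|D|^{1/2-\epsilon}$.

\begin{problem}
For fixed $p$, is the length of the class of an ordinary elliptic curve bounded by a polynomial in $|D|$?
\end{problem}

\end{document}
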